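\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{The Gibbs Sampler on Order Polytopes, Order Statistics,\\ and Relaxation of Monotone Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
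\maketitle

\begin{abstract}
The Gibbs sampler on the order polytope of a poset replaces each coordinate, at rate one, by a uniform point of the interval allowed by its neighbours. Its speed of convergence is well understood for chains and for posets of height two and bounded degree. We determine its worst case over all posets with $n$ elements: the smallest spectral gap is exactly $1-\cos(\pi/(n+1))$, and the largest mixing time is of order $n^2\log n$. Both are attained by the chain. The proof rests on a covariance inequality for the order statistics of the coordinates. With the help of a pathwise maximum principle, we then bound the mixing time of a graded poset of small degree in terms of equilibrium quantities alone. As an application, we prove that the Glauber dynamics of real-valued monotone surfaces on a periodic slab of side $L$ mixes in the diffusive time $L^{2+o(1)}$, in every dimension.
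\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The Gibbs sampler on an order polytope}

\emph{Order polytopes} were studied systematically by Stanley~\cite{Stanley}. They turn questions on the linear extensions of a poset into questions on volumes. Counting linear extensions is $\#P$-complete~\cite{BW}, so much effort has gone into generating them at random; see e.g.~\cite{KK,BD,Wilson,Wang}. Order polytopes are also models of statistical mechanics: a uniform point is a random surface with hard monotonicity constraints. This article deals with the simplest local dynamics of these surfaces.

Let $P$ be a poset with $n$ elements and $e(P)$ linear extensions. We write $x\lessdot y$ if $y$ covers $x$. The order polytope is
\[
\Oc(P):=\{u\in[0,1]^P : u_x\le u_y \text{ whenever } x\le y\},
\]
and its volume is $e(P)/n!$. Throughout, $\mu$ is the uniform law on $\Oc(P)$, and $U$ has law $\mu$. Put
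\[
a_x(u):=\max_{w\lessdot x}u_w,\qquad b_x(u):=\min_{x\lessdot y}u_y,
\]
with $\max\emptyset=0$ and $\min\emptyset=1$. We call $[a_x,b_x]$ the \emph{window} of $x$ and denote its length by $W_x$. Given the other coordinates, $U_x$ is uniform in its window.

\begin{definition}
An \emph{update} at $x$ replaces $u_x$ by
\begin{equation}\label{update}
(1-\xi)\,a_x(u)+\xi\, b_x(u),
\end{equation}
where $\xi$ is a fresh uniform variable on $[0,1]$. In the \emph{Gibbs sampler}, the elements are updated at the rings of independent Poisson clocks of rate one.
\end{definition}

This process is also called Glauber dynamics, or coordinate hit-and-run. One unit of time corresponds to about $n$ updates. Let $Q_x$ be the Markov operator of an update at $x$. It is an orthogonal projection in $L^2(\mu)$, whose scalar product we write $\langle\cdot,\cdot\rangle$. The semigroup and the Dirichlet form are
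\[
H_t:=\exp\Big(t\sum_x (Q_x-I)\Big),\qquad \Ec(f,g):=\sum_x\langle f,(I-Q_x)g\rangle .
\]
The \emph{spectral gap} is $\gap(P):=\inf \Ec(f,f)/\Var_\mu(f)$, over nonconstant $f\in L^2(\mu)$. The \emph{mixing time} $\tmix(P)$ is the first time at which the law of the process is within total variation distance $1/4$ of $\mu$, for every starting point.

\begin{example}[Monotone surfaces]\label{ex:slab}
Let $\Lambda:=\{v\in\Z^d: v_1+\dots+v_d=0\}$ and
\[
\Sc_{d,L}:=\{x\in\Z^d : 1\le x_1+\dots+x_d\le L\}\,/\,L\Lambda ,
\]
with the covers $x\lessdot x+e_i$. This poset has $L$ levels of $L^{d-1}$ elements each. A point of its order polytope is a real height function on a slab. It increases in each coordinate, is periodic in the lateral directions, and is pinned at $0$ and $1$ on the two sides of the slab. For $d=1$, the poset is a chain. This family will be our running example.
\end{example}

\subsection{The speed of convergence}

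How fast does the Gibbs sampler converge on a general poset? Here are the closest earlier results.
\begin{itemize}
\item For a chain, Randall and Winkler~\cite{RW} showed that the mixing time is of order $n^2\log n$. Caputo, Labb\'e, and Lacoin~\cite{CLL} proved that it is asymptotic to $\pi^{-2}n^2\log n$, and that the gap is
\[
\lambda_n:=1-\cos\frac{\pi}{n+1}.
\]
Here the mean of~\eqref{update} is linear in $u$, so the mean heights solve a heat equation. This fails as soon as an element has two lower or two upper covers.
\item Caracciolo, Rinaldi, and Sportiello~\cite{CRS} used the sampler to generate corrugated surfaces, which correspond to posets of height two. Huber~\cite{Huber} proved a nearly linear running time for posets of height two and bounded degree.
\item Laddha and Vempala~\cite{LaV}, and Narayanan and Srivastava~\cite{NS}, proved polynomial bounds for coordinate hit-and-run on general convex bodies. These bounds are for warm starts, depend on the roundness of the body, and exceed $n^7$ updates.
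\end{itemize}
To our knowledge, even the exponent of $n$ in the worst case was open. Our first theorem settles this problem.

\begin{theorem}[The chain is the slowest poset]\label{thm:all}
Every poset $P$ with $n$ elements satisfies
\[
\gap(P)\ge\lambda_n\qquad\text{and}\qquad \tmix(P)\le\Big(\frac{8}{\pi^2}+o(1)\Big)n^2\log n,
\]
where the $o(1)$ depends only on $n$. For the chain, the first bound is an equality and the second one has the right order.
\end{theorem}

A wide poset should be much faster than a chain. Indeed, a reversible local dynamics of a rough interface of side $L$ is expected to relax in time about $L^2$; see~\cite{Spohn}. For discrete monotone surfaces in two dimensions, Wilson~\cite{Wilson} proved a bound of this kind for a dynamics with nonlocal moves. Caputo, Martinelli, and Toninelli~\cite{CMT} proved it, up to logarithms, for the local dynamics with planar boundary conditions. These works use a linear evolution equation for certain sums of heights, and~\cite{CMT} also uses the exact solution of the dimer model. Neither tool is known in higher dimension. For real heights, we obtain the diffusive exponent without them.

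\begin{theorem}[Diffusive relaxation in every dimension]\label{thm:slab}
For every $d\ge1$ and $\eta>0$, there are constants $c,C>0$ such that, for all $L\ge 2$,
\[
cL^2\le\frac{\log 2}{\gap(\Sc_{d,L})}\le\tmix(\Sc_{d,L})\le CL^{2+\eta}.
\]
\end{theorem}

The upper bound is a special case of Theorem~\ref{thm:general}, which holds for all graded posets and involves no symmetry.

\begin{remark}
These results concern the Gibbs sampler itself. We do not claim that it is the fastest way to generate a linear extension of an arbitrary poset; see~\cite{Wang} for recent work on a chain with nonlocal moves.
\end{remark}

\subsection{Plan of the article}

Section~\ref{sec:tools} collects the facts we need on couplings and on windows. Section~\ref{sec:gap} contains the covariance inequality (Proposition~\ref{prop:cov}) and the proof of Theorem~\ref{thm:all}. In Section~\ref{sec:barrier}, we combine a maximum principle (Proposition~\ref{prop:max}) with an estimate on the stationary process (Proposition~\ref{prop:flat}) to prove Theorem~\ref{thm:general}. Section~\ref{sec:appl} applies it to monotone surfaces and to the Boolean lattice.

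\section{Monotone couplings and windows}\label{sec:tools}

\subsection{Monotonicity and censoring}

We order $\Oc(P)$ coordinatewise. Its extreme elements are $\mathbf 0$ and $\mathbf 1$. An \emph{increasing function} means a bounded Borel function which is nondecreasing for this order.

For fixed $\xi$, the update~\eqref{update} preserves the order and does not increase distances in $\|\cdot\|_\infty$. Hence $Q_x$ and $H_t$ preserve both increasing functions and Lipschitz functions. If all copies of the sampler use the same clocks and the same variables $\xi$, then each copy lies between the \emph{bottom copy} $B(t)$, started from $\mathbf 0$, and the \emph{top copy} $T(t)$, started from $\mathbf 1$.

We shall test inequalities against the increasing probability densities
\[
f_\delta(u):=\delta^{-n}\,\mathbf 1_{\{\min_x u_x\ge1-\delta\}}.
\]
For continuous $g$, one has $\langle f_\delta,g\rangle\to g(\mathbf 1)$ as $\delta\to0$. Finally, let $S(u):=\sum_x u_x$. The next lemma is a case of the censoring inequality of Peres and Winkler~\cite{PW}.

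\begin{lemma}[Censoring]\label{lem:censor}
Start from $\mathbf 1$ and update a deterministic finite sequence of elements. Omitting some of these updates can only increase the final expectation of $S$.
\end{lemma}

\begin{proof}
Two nondecreasing functions of one real random variable are nonnegatively correlated. Conditioning on all coordinates but $x$ thus gives $\langle f,Q_xg\rangle\le\langle f,g\rangle$ for increasing $f,g$. Apply this with $x=x_j$, $f=Q_{x_{j-1}}\cdots Q_{x_1}f_\delta$, and $g=Q_{x_{j+1}}\cdots Q_{x_k}S$. It shows that omitting the $j$-th factor can only increase $\langle f_\delta,Q_{x_1}\cdots Q_{x_k}S\rangle$. Iterate, and let $\delta\to0$.
\end{proof}

\subsection{Windows at equilibrium}

\begin{definition}[Pressure]
The \emph{pressure} at $x$ is $q_x:=\E[1/W_x(U)]$. With $m_x:=\E U_x$, we set
\[
\rho(P):=\max_x\; q_x\,m_x(1-m_x).
\]
\end{definition}

Forgetting the coordinate $x$ maps $\Oc(P)$ onto the order polytope of the induced poset $P\setminus x$, with fibres of length $W_x$. Therefore
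\begin{equation}\label{q}
q_x=\frac{\vol\Oc(P\setminus x)}{\vol\Oc(P)}=n\,\frac{e(P\setminus x)}{e(P)}\le n .
\end{equation}
On the other hand, $1/q_x\le\E W_x=2\E[U_x-a_x]=2\E[b_x-U_x]\le2\min(m_x,1-m_x)$. It follows that
\begin{equation}\label{rho}
1/4\le\rho(P)\le n/4 .
\end{equation}

We use two standard facts on log-concave laws; see~\cite[Section~5]{LoV}. First, linear images of a log-concave law are log-concave, and so is the function $t\mapsto\PR(Z>t)$ for a log-concave real variable $Z$. If $Z\ge0$, Markov's inequality at $2\E Z$ then gives
\begin{equation}\label{tail}
\PR(Z>s\,\E Z)\le2^{-s/2}\qquad(s\ge2).
\end{equation}
Second, a log-concave density on $\mathbb R^k$ with identity covariance is bounded by a constant which depends only on $k$.

\begin{lemma}[Small intervals]\label{lem:small}
There are constants $C_k$ such that, for distinct $y_1,\dots,y_k\in P$ and any interval $J$,
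\[
\PR(U_{y_1},\dots,U_{y_k}\in J)\le C_k\prod_{i=1}^k q_{y_i}|J|.
\]
\end{lemma}

\begin{proof}
Put $Z_i:=q_{y_i}U_{y_i}$. Conditioning on all coordinates but $y_j$ gives
\[
\Var\Big(\sum_i c_iZ_i\Big)\ge \frac{c_j^2\,q_{y_j}^2\,\E W_{y_j}^2}{12}\ge \frac{c_j^2}{12}.
\]
Averaging over $j$, the covariance matrix of $Z$ is at least $I/(12k)$. As $Z$ is log-concave, its density is bounded in terms of $k$ only.
\end{proof}

Now add to $P$ a least element $\hat0$ and a greatest element $\hat1$, with $U_{\hat0}=0$ and $U_{\hat1}=1$. In view of~\eqref{q}, the last assertion below is the recurrence of Edelman, Hibi, and Stanley~\cite{EHS}.

\begin{lemma}[The pressure is a flow]\label{lem:flow}
There is a nonnegative flow $(q_{xy})_{x\lessdot y}$ of total value $n$ from $\hat0$ to $\hat1$, whose amount through each $x\in P$ is $q_x$, and which satisfies
\begin{equation}\label{gaptail}
\PR(U_y-U_x>t)\le e^{-q_{xy}t}\qquad(t\ge0).
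\end{equation}
Consequently $\sum_{x\in A}q_x\le n$ for every antichain $A\subset P$, with equality if $A$ meets every maximal chain.
\end{lemma}

\begin{proof}
The difference $U_y-U_x$ has a bounded density. Its survival function is log-concave and equals $1$ at $0$. Let $-q_{xy}$ be its right derivative at $0$; then~\eqref{gaptail} holds.

The variable $U_x-a_x$ is the least of the differences $U_x-U_w$ with $w\lessdot x$. Two of these are both at most $t$ with probability $O(t^2)$. Hence
\[
\sum_{w\lessdot x}q_{wx}=\lim_{t\to0}\frac{\PR(U_x-a_x\le t)}t=\lim_{t\to0}\E\min\Big(\frac1t,\frac1{W_x}\Big)=q_x .
\]
The same holds for the upper covers of $x$. In the same way, the flow out of $\hat0$ is the derivative at $0$ of $\PR(\min_xU_x\le t)=1-(1-t)^n$, which is $n$. For the last assertion, decompose the flow into paths from $\hat0$ to $\hat1$.
\end{proof}

\subsection{From distance to total variation}

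Copies which use the same variables $\xi$ get close, but in general they do not meet. As is usual in continuous spaces (compare~\cite{RW,CLL}), we finish with a second coupling.

\begin{lemma}[Coalescence]\label{lem:tv}
Let $s:=\log(12n)$. If $\E\|T(t)-B(t)\|_1\le1/(288n^2s)$, then $\tmix(P)\le t+s$.
\end{lemma}

\begin{proof}
Let $\delta:=1/(24n^2s)$. Couple an arbitrary copy with a stationary one, monotonically up to time $t$. By Markov's inequality, they are then within $\delta$ in $\|\cdot\|_\infty$, except with probability at most $1/12$.

From then on, keep the same clocks, and couple the two new values maximally at each update. As long as all these attempts succeed, the copies stay within $\delta$. So do the endpoints of their windows. The next attempt at $x$ therefore fails with probability at most $2\delta/W_x$, where $W_x$ refers to the stationary copy. By~\eqref{q}, the probability of a failure within time $s$ is at most $2\delta s\sum_xq_x\le1/12$.

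Some clock stays silent during this time with probability at most $ne^{-s}=1/12$. Outside these three events, the copies agree at time $t+s$.
\end{proof}

In the next section, we bound the distance between $T(t)$ and $B(t)$ for every poset.

\section{Order statistics and the spectral gap}\label{sec:gap}

\subsection{A covariance inequality}

Let $u_{(1)}\le\dots\le u_{(n)}$ be the sorted coordinates of $u$, and put $u_{(0)}=0$ and $u_{(n+1)}=1$. The polytope $\Oc(P)$ is a union of simplices, one for each linear extension. Hence, whatever the poset, the $U_{(k)}$ have the law of the order statistics of $n$ independent uniform variables. With $\omega:=\pi/(n+1)$, define
\[
\varphi(u):=\sum_{k=1}^n\sin(k\omega)\Big(u_{(k)}-\frac k{n+1}\Big).
\]
This function is increasing and Lipschitz, and it has mean zero. The sine weights are those of Wilson~\cite{Wilson}. For a chain, $\varphi$ is the eigenfunction used in~\cite{CLL}. For other posets, the sorted coordinates need not form a Markov process, and $\varphi$ need not be an eigenfunction. However, one half of the eigenvalue equation survives.

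\begin{proposition}[Covariance inequality]\label{prop:cov}
For every increasing $f$, one has $\Ec(f,\varphi)\ge\lambda_n\langle f,\varphi\rangle$.
\end{proposition}

\begin{proof}
Fix $x$. Let $\mathcal F$ be the $\sigma$-field generated by the coordinates other than $U_x$. Let $\mathcal G$ be generated by $\mathcal F$ and the rank $r=r_x$ of $U_x$ among all the coordinates. The law of total covariance reads
\[
\Cov(f,\varphi\mid\mathcal F)=\E\big[\Cov(f,\varphi\mid\mathcal G)\mid\mathcal F\big]
+\Cov\big(\E[f\mid\mathcal G],\E[\varphi\mid\mathcal G]\mid\mathcal F\big).
\]
The other coordinates cut the window of $x$ into consecutive intervals, and $r$ tells which of them contains $U_x$. Given $\mathcal F$, both $\E[f\mid\mathcal G]$ and $\E[\varphi\mid\mathcal G]$ are therefore nondecreasing functions of $r$. So the last covariance is nonnegative.

Each endpoint of the window is $0$, $1$, or another coordinate. Thus, given $\mathcal G$, the variable $U_x$ is uniform on the whole interval $[U_{(r-1)},U_{(r+1)}]$. On this interval, $\varphi$ is affine in $U_x$ with slope $\sin(r\omega)$. We get
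\[
\langle f,(I-Q_x)\varphi\rangle=\E\Cov(f,\varphi\mid\mathcal F)\ge
\E\Big[f(U)\sin(r\omega)\Big(U_{(r)}-\frac{U_{(r-1)}+U_{(r+1)}}2\Big)\Big].
\]
When $x$ runs over $P$, the rank $r_x$ takes each value in $\{1,\dots,n\}$ exactly once. Put $V_k:=U_{(k)}-k/(n+1)$, so that $V_0=V_{n+1}=0$. Summation by parts gives
\begin{equation}\label{sine}
\sum_{k=1}^n\sin(k\omega)\Big(V_k-\frac{V_{k-1}+V_{k+1}}2\Big)=(1-\cos\omega)\,\varphi(U).
\end{equation}
Summing the previous inequality over $x$ finishes the proof.
\end{proof}

\subsection{The worst case over all posets}

\begin{proposition}[Contraction]\label{prop:contract}
For every poset with $n$ elements, $\E\|T(t)-B(t)\|_1\le e^{-\lambda_nt}/\lambda_n$.
\end{proposition}

\begin{proof}
If $f$ is increasing, then so is $H_tf$. By Proposition~\ref{prop:cov},
\[
\frac d{dt}\langle H_tf,\varphi\rangle=-\Ec(H_tf,\varphi)\le-\lambda_n\langle H_tf,\varphi\rangle .
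\]
Hence $\langle f,H_t\varphi\rangle\le e^{-\lambda_nt}\langle f,\varphi\rangle$. Taking $f=f_\delta$ and $\delta\to0$ gives $H_t\varphi(\mathbf 1)\le e^{-\lambda_nt}\varphi(\mathbf 1)$. Taking instead the increasing function $-\delta^{-n}\mathbf 1_{\{\max_x u_x\le\delta\}}$ gives $H_t\varphi(\mathbf 0)\ge e^{-\lambda_nt}\varphi(\mathbf 0)$. Therefore
\[
\E\big[\varphi(T(t))-\varphi(B(t))\big]\le e^{-\lambda_nt}\sum_{k=1}^n\sin(k\omega)=e^{-\lambda_nt}\cot(\omega/2).
\]
Since $T\ge B$, we have $T_{(k)}\ge B_{(k)}$ for all $k$. It follows that $\varphi(T)-\varphi(B)\ge\sin\omega\,\|T-B\|_1$. We conclude with the identity $\cot(\omega/2)/\sin\omega=1/\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $f$ be Lipschitz with mean zero. Proposition~\ref{prop:contract} gives $\|H_tf\|_\infty=O(e^{-\lambda_nt})$. So the spectral measure of $f$ for the operator $\sum_x(I-Q_x)$ does not charge $[0,\lambda_n)$. Such functions are dense among the mean zero functions of $L^2(\mu)$, whence $\gap(P)\ge\lambda_n$. For the chain, \eqref{sine} says that $\varphi$ is an eigenfunction with eigenvalue $\lambda_n$.

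Lemma~\ref{lem:tv} and Proposition~\ref{prop:contract} give
\[
\tmix(P)\le\frac1{\lambda_n}\log\frac{288\,n^2\log(12n)}{\lambda_n}+\log(12n).
\]
As $\lambda_n\sim\pi^2/(2n^2)$, this is the claimed bound. The matching order for the chain is the result of~\cite{RW,CLL} recalled in the introduction.
\end{proof}

\begin{example}
For $\Sc_{d,L}$, Theorem~\ref{thm:all} gives $O(L^{2d}\log L)$. The proof only uses the motion of a coordinate between its two neighbours in the sorted list, which are at distance about $L^{-d}$. Its true window has length about $L^{-1}$.
\end{example}

We now turn to an argument which makes use of the whole window.

\section{Curved barriers and flat paths}\label{sec:barrier}

\begin{theorem}[Mixing time in terms of the pressure]\label{thm:general}
For every $\eta>0$, there is a constant $C=C(\eta)$ with the following property. Let $P$ be a poset with $n$ elements whose Hasse diagram is bipartite (e.g.~a graded poset) and has degrees at most $\Delta$, where $\Delta\ge2$. Then
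\[
\tmix(P)\le C\,\Delta^{C}\,n^{\eta}\,\rho(P)^2 .
\]
\end{theorem}

The idea is to keep the top copy below a barrier which is lowered step by step. Curved barriers are also the basis of the mean curvature approach of~\cite{CMT}, where they are deterministic functions of the position. Our barrier is a concave function of the \emph{stationary copy}. This way, no estimate out of equilibrium is needed.

We first fix the notation and state two propositions. We then deduce the theorem from them, and prove them in the following subsections.

We may assume $\eta\le1/2$. Write $\rho=\rho(P)$, and set
\[
\beta:=\frac\eta5,\qquad K:=\Big\lceil\frac{28}\beta\Big\rceil,\qquad M:=\Big\lceil\frac{24K}\beta\Big\rceil,\qquad \varepsilon:=\frac{n^{-2\beta}}{2\rho}.
\]
By Theorem~\ref{thm:all} and~\eqref{rho}, the statement is clear if $n$ is bounded or if $\Delta$ exceeds a fixed positive power of $n$. So, in this whole section, we assume that $n$ is large in terms of $\eta$, and that
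\begin{equation}\label{degree}
\Delta^{3K+1}\le n^{\beta/(3K)}.
\end{equation}

Let $P_0,P_1$ be the two classes of the Hasse diagram, with indices read modulo $2$. In the \emph{alternating sampler}, step $t=1,2,\dots$ updates all the elements of $P_t$. In the rest of this section, $X(t)$ is the alternating sampler started from $\mathbf 1$, and $U(t)$ is the one started from $\mu$. They use the same variables $\xi$. Put
\[
g(u):=\sqrt{u(1-u)},\qquad z(u):=\log\frac u{1-u}.
\]

\begin{definition}
A \emph{path} from time $s$ to time $t$ is a walk $x_s,\dots,x_t$ in the Hasse diagram with $x_i\in P_i$. Its \emph{values} are the numbers $U_{x_i}(i)$. It is \emph{flat} if
\[
|z(U_{x_i}(i))-z(U_{x_t}(t))|<\varepsilon\qquad\text{for } s\le i\le t .
\]
We say that \emph{the barrier $\alpha$ holds at time $t$} if $X_x(t)\le U_x(t)+\alpha\, g(U_x(t))$ for all $x\in P_t$.
\end{definition}

\begin{proposition}[Maximum principle]\label{prop:max}
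Suppose that the barrier $\alpha>0$ holds at time $s$. Then it holds at every time $t>s$. If there is no flat path from $s$ to $t$, then the barrier $\alpha/\cosh(\varepsilon/2)$ holds at time $t$.
\end{proposition}

\begin{proposition}[Flat paths are short]\label{prop:flat}
For every $s\ge 0$, the probability that there is a flat path from $s$ to $s+KM$ is at most $(M+2)n^{-9}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N:=\lceil120\,\varepsilon^{-2}\log n\rceil$ and $t_1:=NKM+1$. By~\eqref{rho}, we have $t_1\le n^{5/2}$. With probability at least $1-n^{-6}$, the following two properties hold:
\begin{itemize}
\item all coordinates of $U(0)$ are in $[n^{-11},1-n^{-11}]$;
\item none of the first $N$ periods of length $KM$ is crossed by a flat path.
\end{itemize}
The first property implies that the barrier $n^6$ holds at time $0$. Since $\varepsilon\le1$, we have $\cosh(\varepsilon/2)\ge e^{\varepsilon^2/10}$. By Proposition~\ref{prop:max}, the barrier $n^{-6}$ then holds at times $t_1-1$ and $t_1$. This covers both classes of elements, so
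\[
\E S(X(t_1))-\E S(U)\le2n^{-5}.
\]

Now run the Gibbs sampler up to time $t:=10\,t_1\log n$, and cut $[0,t]$ into $t_1$ equal intervals. Except with probability at most $t_1n^{-9}\le n^{-6}$, every clock rings in every interval. Updates within one class commute, so in that case the first $t_1$ steps of the alternating sampler are obtained by omitting updates. Lemma~\ref{lem:censor}, applied conditionally on the clocks, gives $\E S(T(t))-\E S(U)\le3n^{-5}$.

Reversing the order of $P$ and replacing $u$ by $\mathbf 1-u$ changes neither $\rho$ nor $\Delta$. So we also have $\E S(U)-\E S(B(t))\le3n^{-5}$. Hence $\E\|T(t)-B(t)\|_1\le6n^{-5}$, and Lemma~\ref{lem:tv} yields
\[
\tmix(P)\le t+\log(12n)=O(\rho^2n^{4\beta}\log^2n)=O(\rho^2n^\eta).\qedhere
\]
\end{proof}

\subsection{The maximum principle}

The update~\eqref{update} commutes with increasing affine maps. We exploit this by comparing $X$ with the tangent lines of the barrier.

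\begin{proof}[Proof of Proposition~\ref{prop:max}]
Let $\alpha'>0$, and suppose that the barrier $\alpha'$ fails at time $t>s$, at an element $x\in P_t$. Put $v:=U_x(t)$, which lies in $(0,1)$ almost surely. Consider the affine function
\[
\ell(u):=u+\alpha'\,\frac{u(1-v)+v(1-u)}{2g(v)}.
\]
It satisfies $\ell(0)>0$, $\ell(1)>1$, and
\begin{equation}\label{cosh}
\ell(u)=u+\alpha' g(u)\cosh\frac{z(u)-z(v)}2\qquad(0<u<1).
\end{equation}
Our assumption reads $\ell(v)<X_x(t)$. As $X_x(t)\le1<\ell(1)$, the function $\ell$ is increasing.

Call a pair $(y,i)$ with $y\in P_i$ \emph{high} if $X_y(i)>\ell(U_y(i))$. Suppose that no neighbour of $y$ is high at time $i-1$. Then
\[
a_y(X(i-1))\le\ell\big(a_y(U(i-1))\big),\qquad b_y(X(i-1))\le\ell\big(b_y(U(i-1))\big).
\]
This includes the case where $y$ is minimal or maximal, because $\ell(0)>0$ and $\ell(1)>1$. Since $\ell$ is affine, \eqref{update} shows that $(y,i)$ is not high.

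Starting from the high pair $(x,t)$ and going back in time, we thus find a path from $s$ to $t$ which ends at $x$ and consists of high pairs.

First take $\alpha'=\alpha$. By~\eqref{cosh}, the first pair of this path violates the barrier $\alpha$ at time $s$. This contradiction proves the first assertion.

Next take $\alpha'=\alpha/\cosh(\varepsilon/2)$. By the first assertion, each value $u$ of the path satisfies $\ell(u)<u+\alpha g(u)$. By~\eqref{cosh}, this means $|z(u)-z(v)|<\varepsilon$. So the path is flat.
\end{proof}

\subsection{Flat chains at equilibrium}

We need a decreasing sequence of scales:
\[
\gamma:=n^{-\beta/K},\qquad\varepsilon_i:=\frac{n^{-\beta}\gamma^i}{\rho}\quad(0\le i\le K).
\]
Thus $\gamma\le1/2$, $\varepsilon_0\le1$, and $\varepsilon_K=2\varepsilon$. To pass between the variables $u$ and $z$, we use
\begin{equation}\label{logit}
\frac{du}{dz}=u(1-u),\qquad\Big|\frac d{dz}\log\big(u(1-u)\big)\Big|\le1 .
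\end{equation}

\begin{definition}
A point $u\in\Oc(P)$ is \emph{regular} if its coordinates lie in $[n^{-11},1-n^{-11}]$, and if there is no chain $y_0\lessdot\dots\lessdot y_K$ with $z(u_{y_K})-z(u_{y_0})\le2\varepsilon_0$.
\end{definition}

\begin{lemma}\label{lem:regular}
The uniform point $U$ is regular with probability at least $1-n^{-9}$.
\end{lemma}

\begin{proof}
The first condition fails with probability at most $2n^{-10}$. By~\eqref{tail}, applied to $U_x$ and to $1-U_x$, the inequalities
\begin{equation}\label{typical}
U_x(1-U_x)\le(\log n)^4\,m_x(1-m_x)\qquad(x\in P)
\end{equation}
all hold, except with probability at most $n^{-10}$.

Suppose that the first condition and~\eqref{typical} hold, and that some chain violates the second condition. Its coordinates then lie in one of the intervals
\[
J=z^{-1}\big([j\varepsilon_0,(j+3)\varepsilon_0]\big),\qquad j\in\Z,\quad |j|\le1+\frac{11\log n}{\varepsilon_0}.
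\]
By~\eqref{rho}, there are at most $n^2$ such intervals. By~\eqref{logit} and~\eqref{typical}, each element $y$ of the chain satisfies
\[
q_y|J|\le3e^3\varepsilon_0\,(\log n)^4\rho\le n^{-\beta/2}.
\]
This is a deterministic condition on the chain and on $J$. For a pair which satisfies it, Lemma~\ref{lem:small} bounds the probability that the coordinates of the chain lie in $J$ by $C_{K+1}n^{-\beta(K+1)/2}\le C_{K+1}n^{-14}$. There are at most $n\Delta^K\le n^2$ chains. The total probability of failure is therefore at most $(3+C_{K+1})n^{-10}$.
\end{proof}

\subsection{From flat paths to flat chains}

A flat path may go back and forth between two elements, so Lemma~\ref{lem:regular} does not rule it out directly. But a coordinate is unlikely to fall in a tiny interval unless its window is already small. We follow this implication backwards in time, and lose one scale at each step.

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
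Fix a real number $z_0$, and define nested intervals $J_0\supset\dots\supset J_K$ by
\[
J_i:=\{u\in(0,1):|z(u)-z_0|\le\varepsilon_i\}.
\]

\emph{Part 1 (a period of $K$ steps).}
Fix a time $s$ and an element $x\in P_s$. Let $A(x,s)$ be the event that $U(s)$ is regular and that some path from $s$ to $s+K$, starting at $x$, has all its values in $J_K$. We claim that, conditionally on the process up to time $s$, this event has probability at most
\[
p:=30K\Delta^{2K+1}\gamma .
\]

For $1\le i\le K$, call an update at step $s+i$ \emph{lucky} if its new value is in $J_i$ although its window is not contained in $J_{i-1}$. Let $v:=z^{-1}(z_0)$. By~\eqref{logit}, we have $|J_i|\le2e\,\varepsilon_i\,v(1-v)$. A window which meets $J_i$ and is not contained in $J_{i-1}$ has length at least $e^{-1}(\varepsilon_{i-1}-\varepsilon_i)v(1-v)$. Given the past, an update is thus lucky with probability at most $2e^2\gamma/(1-\gamma)\le30\gamma$.

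The ball of radius $2K$ around $x$ has at most $\Delta^{2K+1}$ elements. So it suffices to show that $A(x,s)$ forces a lucky update in this ball. Suppose that there is none. For $y$ in the ball and $1\le i\le K$, we then have
\begin{equation}\label{back}
U_y(s+i)\in J_i\quad\Longrightarrow\quad U_y(s+i-1)\in J_{i-1}.
\end{equation}
Indeed, either $y$ is not updated at step $s+i$, or its window, which contains its old value, is contained in $J_{i-1}$.

Let $y_K$ be the last element of the path. Its window at step $s+K$ is contained in $J_{K-1}$. The lower endpoint of this window is therefore not $0$. It equals $U_{y_{K-1}}(s+K-1)$ for some $y_{K-1}\lessdot y_K$, and $y_{K-1}\in P_{s+K-1}$. Repeating this argument, we obtain a chain $y_0\lessdot\dots\lessdot y_K$ in the ball, with $U_{y_i}(s+i)\in J_i$ for all $i$. By~\eqref{back}, all the $U_{y_i}(s)$ lie in $J_0$. This contradicts the regularity of $U(s)$, and proves the claim.

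\emph{Part 2 ($M$ periods).}
By Lemma~\ref{lem:regular} and stationarity, the points $U(s+jK)$, $0\le j\le M$, are all regular, except with probability at most $(M+1)n^{-9}$. Suppose that they are, and that $x_s,\dots,x_{s+KM}$ is a flat path. As $\varepsilon_K=2\varepsilon$, all its values lie in $J_K$ for some $z_0\in\varepsilon\Z$ with $|z_0|\le11\log n$. For this $z_0$, the $M$ events $A(x_{s+jK},s+jK)$, $0\le j<M$, all occur.

There are at most $n^2$ choices of $z_0$, and at most $n\Delta^{KM}$ choices of the elements $x_{s+jK}$. By Part~1 and successive conditioning, the total probability is at most $n^3(\Delta^Kp)^M$. Assumption~\eqref{degree} gives $\Delta^Kp\le n^{-\beta/(2K)}$. By the choice of $M$, this total is at most $n^{-9}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}. To apply it, it remains to estimate the pressure.

\section{Monotone surfaces and the Boolean lattice}\label{sec:appl}

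\subsection{Monotone surfaces}

The pressure also bounds the speed of convergence in the other direction.

\begin{proposition}[Lower bound]\label{prop:lower}
If the Hasse diagram of $P$ has degrees at most $\Delta$, where $\Delta\ge1$, then
\[
\frac{\log2}{\tmix(P)}\le\gap(P)\le\frac{8\Delta^2}n\sum_{x\in P}q_x^{-2}.
\]
\end{proposition}

\begin{proof}
If $t>\tmix(P)$ and $f$ is bounded with mean zero, then $\|H_{kt}f\|_\infty\le2^{-k}\|f\|_\infty$ for all $k$. The first inequality follows by the spectral argument used for Theorem~\ref{thm:all}.

For the second one, we test with $S$. It is the sum of the order statistics, so $\Var_\mu(S)=n/12$. Also, $\Ec(S,S)=\sum_x\E W_x^2/12$. By Lemma~\ref{lem:flow}, there are covers $w\lessdot x\lessdot y$ in $P\cup\{\hat0,\hat1\}$ with $q_{wx},q_{xy}\ge q_x/\Delta$. As $W_x\le(U_x-U_w)+(U_y-U_x)$, the bound~\eqref{gaptail} gives $\E W_x^2\le8\Delta^2/q_x^2$.
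\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
The poset $\Sc_{d,L}$ is graded, with $n=L^d$ and degrees at most $2d$. Each level is an antichain which meets every maximal chain, and the translations by $\Lambda$ act transitively on it. Lemma~\ref{lem:flow} thus gives $q_x=n/L^{d-1}=L$ for all $x$. So $\rho\le L/4$, and Theorem~\ref{thm:general}, applied with $\eta/d$, gives the upper bound. Proposition~\ref{prop:lower} gives the middle inequality, and $\gap(\Sc_{d,L})\le32d^2/L^2$.
\end{proof}

\begin{remark}[Other slopes]
The upper bound holds for every positive rational slope. Let $a$ be a vector of coprime positive integers, and let $\Lambda_a:=\{v\in\Z^d:a\cdot v=0\}$. Consider $\{x\in\Z^d:1\le a\cdot x\le L\}/2L\Lambda_a$, with the order generated by $x<x+e_i$. The parity of $x_1+\dots+x_d$ makes its Hasse diagram bipartite. Each level set of $a\cdot x$ is an antichain of size $n/L$ on which $\Lambda_a$ acts transitively. Hence $q_x\le L$, and the mixing time is again at most $L^{2+o(1)}$.
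\end{remark}

\subsection{Monotone functions on the hypercube}

The factor $m_x(1-m_x)$ in the definition of $\rho$ lets us handle posets which are narrow at both ends. Let $\mathcal B_k$ be the lattice of subsets of $\{1,\dots,k\}$. Here $n=2^k$, and the pressure at the empty set is $n$, the largest possible value.

\begin{proposition}[The Boolean lattice]
One has $\tmix(\mathcal B_k)\le n^{o(1)}$ as $k\to\infty$. In other words, $n^{1+o(1)}$ updates suffice to generate an almost uniform monotone function from $\{0,1\}^k$ to $[0,1]$.
\end{proposition}

\begin{proof}
Let $x$ be a subset of size $j\le k/2$. By Lemma~\ref{lem:flow} and symmetry, $q_x=n/\binom kj$, and each cover between the sizes $i$ and $i+1$ carries the flow $n/\big((k-i)\binom ki\big)$. By~\eqref{gaptail}, the mean increment along a cover is at most the inverse of its flow. Summing along a chain from $\hat0$ to $x$, we get
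\[
m_x\le\frac1n\Big(1+k\sum_{i<j}\binom ki\Big)\le\frac{1+k^2}n\binom kj .
\]
Thus $q_xm_x\le1+k^2$. Taking complements gives $q_x(1-m_x)\le1+k^2$ for $j\ge k/2$. So $\rho\le1+k^2$, and Theorem~\ref{thm:general} applies with $\Delta=k$.
\end{proof}

\section{Conclusion and further work}

We have shown that the chain minimizes the spectral gap of the Gibbs sampler, and that it has the largest mixing time up to a constant factor. For graded posets of small degree, we have bounded the mixing time by the square of an equilibrium parameter, up to a factor $n^{o(1)}$. Several questions are left open.

\begin{itemize}
\item The \textbf{constant in the worst mixing time} lies between $1/\pi^2$ and $8/\pi^2$. Is the chain also asymptotically the slowest poset in total variation?
\item For \textbf{monotone surfaces}, we obtain the exponent $2$ only. One expects a gap of order $L^{-2}$ and a mixing time of order $L^2\log L$. Our loss comes from excluding flat paths everywhere at once.
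\item We use the periodic boundary conditions only to compute the pressure. For the \textbf{box} $\{1,\dots,L\}^d$, whose linear extensions are the $d$-dimensional standard Young tableaux of cubic shape, Theorem~\ref{thm:general} reduces the bound $L^{2+o(1)}$ to the static estimate $\rho\le L^{1+o(1)}$. We have not proved this estimate.
\item Our maximum principle relies on the affine form of the update~\eqref{update}. It does not apply to \textbf{integer heights}, such as boxed solid partitions.
\end{itemize}

\end{document}
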